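\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\Sem}{\mathbf{Sem}}
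\newcommand{\Vs}{\operatorname{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\pt}{\mathrm{pt}}

\title{Complete anisotropy and Witt relations for $\so(2r)_{2r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\DD_r$ be the unpointed modular category obtained from $\so(2r)_{2r}$,
$r\ge4$, by condensing its bosonic simple currents and, for odd $r$, removing a
semion factor. We prove that $\DD_r$ is completely anisotropic if and only if
$r\ne8$. This yields infinitely many simple, unpointed, completely anisotropic
categories of order $2$ in the Witt group, as Rowell, Ruan and Wang expected. We
determine all relations among the Witt classes of the categories $\so(2r)_{2r}$.
We also show that the classes $[\DD_r]$, $r\neq 8$, stay linearly independent
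modulo the classes of all weakly integral categories and of all the categories
$\so(2b+1)_{2b+1}$. The main tool is a Fourier transform of the Galois parity
rule in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

The Witt group $\WW$ of \cite{DMNO} organizes non-degenerate braided fusion
categories up to Drinfeld centers. Each Witt class has a unique completely
anisotropic representative, so comparing classes is ultimately a question about
connected \'etale algebras. For quantum group categories of large rank little is
known about these algebras, and one usually has to rely on numerical invariants.

One such invariant, the signature, was introduced in \cite{NRWZ} and applied to
the categories $\BB_b=\so(2b+1)_{2b+1}$. Rowell, Ruan and Wang \cite{RRW} applied
it to $\CC_r=\so(2r)_{2r}$, from which they extracted categories $\DD_r$ with
$[\DD_r]^2=[\Vs]$. They found independent families of classes $[\DD_r]$, with
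$2r-1$ a prime congruent to $7$, $9$ or $11$ modulo $16$. They separated a smaller
family from a sequence of type $B$ classes, and they proved that $\DD_4$ is
completely anisotropic. They asked for all relations among these classes, and
expected infinitely many of the $\DD_r$ to have property $S$. The general theorem
of Gannon \cite{Gan23} excludes exceptional \'etale algebras above a level that
grows roughly like the cube of the rank, so it does not settle level $2r$. His
classification in rank at most $6$, announced in \cite[Table~1.1]{Gan23}, covers
$r=5$ and $r=6$.

In this article we treat every $r$. For $r\ge4$, the category $\DD_r$ is
completely anisotropic if and only if $r\neq8$ (Theorem~\ref{thm:aniso}). The
exception comes from the conformal embedding $\so(16)_{16}\subset\so(128)_1$,
which makes $[\DD_8]$ trivial. From this we obtain the complete list of relations
among the classes $[\CC_r]$, $r\geq2$ (Corollary~\ref{cor:relations}). We then
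prove that the classes $[\DD_r]$ with $r\ge4$, $r\ne8$ are linearly independent
modulo the subgroup generated by all weakly integral categories and all $\BB_b$
(Theorem~\ref{thm:B}). No primality or congruence condition is needed. We do not
determine the relations among the type $B$ classes themselves.

Two of our ingredients are well known. One is the Galois parity rule for modular
invariants \cite{CG}. The other is Ocneanu's observation that small objects induce
to simple modules, developed in \cite{Sch18,Gan23}, where one then seeks an
induced module that is both simple and local. Our new ingredient is
Proposition~\ref{prop:key}. The parity of a weight is a sum over the positive
roots modulo $2$. In characteristic $2$, a partial Fourier transform turns this
sum into an operator that moves weights along roots and still commutes with the
modular invariant. That operator connects the tensor unit to a small object,
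uniformly in the rank.

The article is organized as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:data} recalls the categorical data and transforms the parity
rule. Complete anisotropy is proved in Section~\ref{sec:S}, and the Witt relations
are derived in Section~\ref{sec:witt}. Section~\ref{sec:B} contains the comparison
with type $B$.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Local modules and the Witt group}
Let $A$ be a connected \'etale algebra in a non-degenerate braided fusion category
$\CC$. Let $F:\CC\to\CC_A$ be the free module functor, and let $\CC_A^0$ be the
category of local modules. We use the following facts from
\cite[Sections~3 and~5]{DMNO}.
\begin{itemize}
\item $\CC_A^0$ is non-degenerate, $[\CC_A^0]=[\CC]$, and
$\FPdim(\CC_A^0)=\FPdim(\CC)/\FPdim(A)^2$.
\item $F(X)$ is local if and only if $X$ centralizes $A$.
\item Connected \'etale algebras in $\CC_A^0$ correspond to those in $\CC$ that
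contain $A$, and corresponding algebras have the same local modules.
\item Each Witt class contains exactly one \emph{completely anisotropic} category,
that is, one whose only connected \'etale algebra is $\one$. For the class
$[\CC]$ it is $\CC_A^0$ with $A$ maximal.
\end{itemize}
A category has \emph{property $S$} if it is completely anisotropic, simple and
unpointed. A fusion category is \emph{weakly integral} if its Frobenius-Perron
dimension is an integer. In that case $\FPdim(X)^2\in\BZ$ for all simple $X$, and
the property passes to fusion subcategories and to quotients
\cite[Section~8]{ENO}. Pointed and Ising categories are weakly integral. A
non-degenerate subcategory $\DD\subset\CC$ splits off: $\CC\cong\DD\bt\DD'$, where
$\DD'$ is its centralizer \cite{Mug}.

\subsection{Branching rules and Galois symmetry}
Suppose that $\CC$ is pseudounitary, with its positive spherical structure. Let
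$K(\CC)$ be its complexified Grothendieck group, $S$ its unitary S-matrix and $T$
the diagonal matrix of twists. Then $\theta_A=\mathrm{id}$, and $\CC_A^0$ is again
pseudounitary \cite{Sch18}. The branching map $B:K(\CC)\to K(\CC_A^0)$ has entries
$B_{Y,X}=\dim\Hom_A(F(X),Y)$. It intertwines the S-matrices and the T-matrices of
the two categories (\cite{KO}; see also \cite[Section~1]{Gan23}). Thus $Z=B^tB$
commutes with $S$ and $T$, and $Z_{\one,X}$ is the multiplicity of $X$ in $A$.

For $\sigma\in\operatorname{Gal}(\bar\BQ/\BQ)$ we have $\sigma(S)=SG_\sigma$,
where $G_\sigma X=\epsilon_\sigma(X)\,\hat\sigma(X)$ for a permutation
$\hat\sigma$ of the simple objects and $\epsilon_\sigma(X)=\sgn\sigma(S_{\one,X})$
\cite{CG}. Let $E_\sigma$ be the diagonal matrix of the signs
$\epsilon_\sigma(X)$. Since $B$ is rational, it intertwines the matrices
$G_\sigma$. Since it is nonnegative, it also intertwines the matrices $E_\sigma$.
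In particular $Z$ commutes with $E_\sigma$, which is the \emph{parity rule}.

\section{Categorical data and the parity rule for
\texorpdfstring{$\so(2r)_{2r}$}{so(2r)}}\label{sec:data}

\subsection{Categorical data}
Let $N=2l$ or $N=2l+1$, and put $\kappa=2N-2$. The Kac-Peterson formulas
\cite[Section~3.3]{BK} describe $\so(N)_N$ as follows.
\begin{itemize}
\item Let $e_1,\dots,e_l$ be an orthonormal basis. The positive roots are
$e_i\pm e_j$ for $i<j$, together with the $e_i$ if $N$ is odd. We have
$\rho=\sum_i(N/2-i)e_i$, and $W$ denotes the Weyl group.
\item Let $L=\{x\in\BZ^l:\sum x_i\text{ even}\}$, let $P$ be the dual lattice, and
let $M=P/\kappa L$. Call $x$ \emph{regular} if $(\alpha|x)\notin\kappa\BZ$ for all
roots $\alpha$. Simple objects $V(x)$ correspond to the $W$-orbits of regular
$x\in M$. The object of highest weight $\lambda$ is $V(\lambda+\rho)$, and its
twist is $e^{\pi i(\lambda|\lambda+2\rho)/\kappa}$. All twists are $8\kappa$-th
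roots of unity.
\item In $\BC[M]$ put $v_x=\sum_{w\in W}\det(w)\delta_{wx}$, which vanishes unless
$x$ is regular. We identify $V(\lambda+\rho)$ in the Grothendieck group with
$v_{\lambda+\rho}$. Up to roots of unity, $S$ and $T$ are then the restrictions of
\[
\sS\delta_x=|M|^{-1/2}\sum_{y\in M}e^{-2\pi i(x|y)/\kappa}\delta_y,
\qquad \sT\delta_x=e^{\pi i(x|x)/\kappa}\delta_x .
\]
\item Suppose that $\sigma$ raises the $4\kappa$-th roots of unity to the power
$\ell$. Up to overall signs, $G_\sigma$ is induced by
$\delta_x\mapsto\delta_{\ell x}$, and $E_\sigma$ is multiplication by
\[
\e_\ell(x)=\sgn\bigl(\Pi_\ell(x)\Pi_1(x)\bigr),\qquad
\Pi_\ell(x)=\prod_{\alpha>0}\sin\frac{\pi\ell(\alpha|x)}{\kappa}.
\]
\end{itemize}

Until Section~\ref{sec:B} we take $N=2r$ with $r\geq4$, and we write
\[
m=r-1,\qquad n=2r-1,\qquad \kappa=2n,\qquad \rho=(m,m-1,\dots,0).
\]
We denote by $\|t\|$ the distance from $t$ to $n\BZ$.

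Let $A_r$ be the regular algebra of the maximal Tannakian subcategory of
$(\CC_r)_\pt$. It contains the invertible object $J=V(\rho+2re_1)$, which acts by
$J\ot V(x)=V(x+\kappa e_1)$. By \cite[Section~3.2 and Lemma~6.1]{RRW}, which rest
on \cite{Sch20},
\begin{equation}\label{eq:Dr}
(\CC_r)^0_{A_r}\cong
\begin{cases}\DD_r& r\text{ even},\\ \Sem\bt\DD_r& r\text{ odd},\end{cases}
\qquad [\DD_r]^2=[\Vs],
\end{equation}
where $\Sem$ is the semion category and $\DD_r$ is simple and unpointed.

\begin{lem}\label{lem:T}
The T-matrix of $\DD_r$ has order $n$ or $2n$, and $\DD_r$ is not weakly integral.
\end{lem}

\begin{proof}
Objects with highest weight $\lambda\in L$ centralize $(\CC_r)_\pt$, so their
images lie in $\DD_r$. Their twists are $2n$-th roots of unity, because
$(\lambda|\lambda+2\rho)$ is even. For $\lambda=e_1+e_2$ the twist is
$e^{2\pi im/n}$, which has order $n$. These images generate $\DD_r$ by simplicity,
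and the first claim follows.

If $\DD_r$ were weakly integral, so would be $\CC_r$. But the vector object has
dimension $1+1/\sin(\pi/2n)>5$, and this number has a Galois conjugate
$1\pm1/\cos(\pi/n)$ of absolute value less than $3$. So its square is irrational.
\end{proof}

\subsection{The parity rule modulo \texorpdfstring{$2$}{2}}
Call a function $\psi:\BZ/n\BZ\to\BF_2$ \emph{primitive} if
\begin{enumerate}
\item[(P1)] it is supported on the units, and
\item[(P2)] it sums to zero on every coset of $(n/p)\BZ$, for every prime
$p\mid n$.
\end{enumerate}
For primitive $\psi$ put
\[
g_\psi(k)=\psi(3k)+\psi(7k)+\psi(11k)+\dots+\psi((2n-3)k).
\]
Then $g_\psi(-k)=g_\psi(k)$, and $g_\psi(k)=0$ unless $k$ is a unit.

Given a connected \'etale algebra $A\in\CC_r$, let $a(y)$ be the multiplicity of
$V(y)$ in $A$. We set $a(y)=0$ if $y$ is not regular.

\begin{prop}\label{prop:key}
Let $\eta\in P$ be regular. Suppose that $V(\eta)$ has trivial twist and that
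$Bv_\eta=0$. Then every primitive $\psi$ satisfies
\[
\sum_{\alpha>0,\ (\alpha|\eta)\text{ odd}}
g_\psi\bigl((\alpha|\eta)\bigr)\,a(\eta+n\alpha)=0\qquad\text{in }\BF_2 .
\]
\end{prop}

\begin{proof}
Since $n$ is odd, $M$ is the orthogonal sum of the $2$-group $M_2=nP/\kappa L$ and
the group $M_n=2L/\kappa L$ of order $n^r$. Accordingly $\sS=\sS_2\sS_n$ and
$\sT=\sT_2\sT_n$, where each factor acts on one summand and commutes with $W$. The
orders of $\sT_2$ and $\sT_n$ are coprime, so $\sT_n$ is a power of $\sT$. Hence
$Z$ commutes with $\sT_n$ and with $\sS\sT_n\sS^{-1}=\sS_n\sT_n\sS_n^{-1}$.
Completing the square shows that $\sT_n(\sS_n\sT_n\sS_n^{-1})\sT_n$ is a nonzero
multiple of $\sS_n^{-1}$. Thus $Z$ commutes with $\sS_n$.

The matrix $n^{r/2}\sS_n$ and its inverse have entries in $\BZ[e^{2\pi i/n},1/n]$.
Fix a homomorphism from this ring to $\bar\BF_2$, and let $\zeta$ be the image of
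$e^{2\pi i/n}$. From now on we work in $\bar\BF_2[M]$. There the vectors
$v_{\lambda+\rho}$ are still linearly independent, and $v_y$ depends only on the
$W$-orbit of $y$.

Let $u(t)=\lfloor t/\kappa\rfloor+\lfloor t/2\rfloor \bmod 2$. This function has
period $2n$. On $[0,2n)$ it is the indicator function of $I_0\cup I_1$, where
\[
I_0=\{2,6,\dots,2n-4\},\qquad I_1=\{3,7,\dots,2n-3\}.
\]
Let $\ell$ run over representatives of $(\BZ/n\BZ)^\times$ that are congruent to
$1$ modulo $4$. Then
\[
f_\ell(t):=u(\ell t)+u(t)=\lfloor\ell t/\kappa\rfloor+\lfloor t/\kappa\rfloor\bmod 2
\]
is an even function of $t$. For regular $x$, the integer $(1-\e_\ell(x))/2$
reduces to $\sum_{\alpha>0}f_\ell((\alpha|x))$. So the parity rule says that $Z$
commutes with multiplication by this $W$-invariant function.

By (P2), the Fourier transform of $\psi$ is supported on the units. We may
therefore write $\psi(2j)=\sum_\ell\beta_\ell\zeta^{j/\ell}$ with
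$\beta_\ell\in\bar\BF_2$, and $\sum_\ell\beta_\ell=\psi(0)=0$. Put
$f=\sum_\ell\beta_\ell f_\ell$. If $t$ has parity $\nu\in\{0,1\}$, then
$u(\ell t)=\sum_{s\in I_\nu}\sum_{k\bmod n}\zeta^{k(s/\ell-t)}$. Hence
\[
f(t)=\sum_\ell\beta_\ell\,u(\ell t)=\sum_{k\bmod n}c_\nu(k)\,\zeta^{-kt},
\qquad c_\nu(k)=\sum_{s\in I_\nu}\psi(2ks).
\]
By (P1), $c_\nu(k)=0$ unless $k$ is a unit. Also $c_1(k)=g_\psi(2k)$.

Let $\mathsf Q$ be multiplication by $\sum_{\alpha>0}f((\alpha|x))$, and let
$\mathsf H=\sS_n^{-1}\mathsf Q\sS_n$. Then $\mathsf H$ commutes with $W$, and on
the span of the $v_x$ it commutes with $Z$. The parity $\nu(\alpha)$ of
$(\alpha|x)$ depends only on the component of $x$ in $M_2$. The function
$\zeta^{-k(\alpha|x)}$ is a character of $M_n$, and conjugation by $\sS_n$ turns
it into translation by $2k\alpha$. Therefore
\[
\mathsf Hv_\eta=\sum_{\alpha>0}\ \sum_{k\bmod n}c_{\nu(\alpha)}(k)\,v_{\eta+2k\alpha}.
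\]
Now $Z\mathsf Hv_\eta=\mathsf HZv_\eta=0$. Taking the coefficient of $v_\rho$
gives
\[
\sum_{\alpha>0}\ \sum_{k\bmod n}c_{\nu(\alpha)}(k)\,a(\eta+2k\alpha)=0.
\]

In a nonzero term, $k$ is a unit and $V(\eta+2k\alpha)$ has trivial twist. The
twist condition reads $k((\alpha|\eta)+2k)\equiv0\pmod n$, so
$2k\equiv-(\alpha|\eta)\pmod n$. Let $s_\alpha$ be the reflection in $\alpha$. If
$(\alpha|\eta)$ is even, then $\eta+2k\alpha=s_\alpha\eta$ in $M$, and the term
vanishes because $a(\eta)=0$. If $(\alpha|\eta)$ is odd, then
$\eta+2k\alpha=s_\alpha(\eta+n\alpha)$ in $M$, and
$c_1(k)=g_\psi((\alpha|\eta))$. This is the stated identity.
\end{proof}

\section{Order two Witt classes with property
\texorpdfstring{$S$}{S}}\label{sec:S}

\subsection{Two arithmetic lemmas}
In this subsection $n=2m+1\ge7$.

\begin{lem}\label{lem:prim}
If $n\neq15$, there is a primitive $\psi$ with $g_\psi(1)\ne g_\psi(2)$.
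\end{lem}

\begin{proof}
Regard a function $\psi$ satisfying (P2) as the linear form $z^j\mapsto\psi(j)$ on
$\BF_2[z]/(z^n-1)$. It kills the multiples of $\Sigma=1+z+\dots+z^{n-1}$. Let
$\gamma(z)=z^3+z^7+\dots+z^{2n-3}$ and $H=\gamma(z)+\gamma(z^2)$, so that
$\psi(H)=g_\psi(1)+g_\psi(2)$. From $(1+z^2)\gamma(z)=z+\Sigma$ we get
$(1+z^4)H\equiv z+z^2+z^3$ modulo $\Sigma$. Hence, for every positive multiple $d$
of $4$,
\begin{equation}\label{eq:slide}
\psi(H)+\psi(z^dH)=\sum_{0<j<d,\ 4\nmid j}\psi(j).
\end{equation}
Suppose that $\psi$ is supported on those $j$ for which $j$ and $j-d$ are both
units. Then $\psi$ and $\psi(\,\cdot+d)$ are both primitive. If the right side of
\eqref{eq:slide} equals $1$, one of these two functions proves the lemma. Only the
set
\[
\Omega_d=\{0<j<d:\ 4\nmid j,\ \gcd(j(j-d),n)=1\}
\]
contributes to that sum.

Fix $j_0\in\Omega_d$. For each prime power $p^a$ exactly dividing $n$, choose a
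nonzero multiple $h_p$ of $p^{a-1}$ modulo $p^a$ such that
$j_0+h_p\not\equiv0,d\pmod p$. The number $\nu_p$ of choices is $p-1$ if $a\ge2$.
If $a=1$, it is at least $p-3$, and it equals $1$ when $p=3$ divides $d$. Let
$\psi$ be the indicator function of the set of $j$ that are congruent to $j_0$ or
$j_0+h_p$ modulo each $p^a$. Then $\psi$ satisfies (P2) and the support condition.
Suppose further that
\begin{enumerate}
\item[$(*)$] each $j\in\Omega_d\setminus\{j_0\}$ is incongruent to $j_0$ modulo
some $p^a$ with $\nu_p\ge|\Omega_d|$.
\end{enumerate}
For the primes with $\nu_p\ge|\Omega_d|$, we can choose $j_0+h_p$ incongruent
modulo $p^a$ to every element of $\Omega_d$. Then $j_0$ is the only element of
$\Omega_d$ in the support of $\psi$. So it suffices to arrange $(*)$, with $3\mid d$
in case $3$ divides $n$ exactly once.

If $9\mid n$, take $d=4$, so that $\Omega_4=\{2\}$. If $3\nmid n$, take $d=4$, so
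that $\Omega_4=\{1,2,3\}$. In this case $n\geq7$ gives some $\nu_p\ge4$, and $(*)$
holds.

Now let $3$ divide $n$ exactly once. Let $q$ be the least prime with
$q\equiv5\pmod6$ that does not divide $n$. Let $d$ be the least positive multiple
of $12$ with $\Omega_d\ne\emptyset$. Since $2\in\Omega_{2q+2}$, we have
$d\le2q+2$. By minimality of $d$, each element of $\Omega_d$ is the least positive
unit in its class modulo $12$. Hence $|\Omega_d|\le6$. Let $n_0$ be the largest
divisor of $n$ all of whose prime factors are at least $11$. These primes have
$\nu_p\geq8$, so $(*)$ holds whenever $n_0\ge d-1$. There are three cases.

\emph{Case $q\le11$.} Here $d=12$, so we may assume $n_0=1$. If $5\mid n$, then
$\Omega_{12}=\{1,11\}$. As $n\neq15$, these two numbers are incongruent modulo
$n/3$, which gives $(*)$. If $5\nmid n$, then $7\mid n$ and
$\Omega_{12}=\{1,2,10,11\}$. These numbers are distinct modulo $7$.

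\emph{Case $q=17$.} Here $55\mid n$ and $d\le36$, so we may assume $n_0=11$. Then
$d=24$. If $7\mid n$, then $\Omega_{24}=\{1,23\}$, and we use $p=7$. Otherwise
$\Omega_{24}=\{1,7,17,23\}$, and we use $j_0=7$ and $p=11$.

\emph{Case $q\ge23$.} Let $R$ be the product of the primes $p\equiv5\pmod 6$ with
$17\le p<q$, so that $n_0\ge11R$. If $q=23$, then $n_0\ge187>2q+2$. If $q>23$,
then $R\ge391$. One of $R+220$ and $R+330$ is congruent to $5$ modulo $6$, and
both are coprime to $55R$. That number has a prime factor congruent to $5$ modulo
$6$, which must be at least $q$. Hence $q<2R$, and again $n_0>2q+2$.
\end{proof}

Call an angle $\vt$ \emph{primitive} if $\vt=2\pi s/n$ with $\gcd(s,n)=1$. Sign
problems like the next one go back to \cite{KR}. Testing them on powers of $2$ is
a familiar device in the study of modular invariants; see for instance
\cite{Gan94}.

\begin{lem}\label{lem:cos}
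Let $a,b\in\BZ/n\BZ$.
\begin{enumerate}
\item[(i)] The function $\cos\vt\cos3\vt$ takes both signs on primitive angles.
\item[(ii)] Suppose that $a\neq\pm b$, and that
$\cos\vt\cos3\vt\cos a\vt\cos b\vt>0$ for all primitive $\vt$. Then, after
changing the signs of $a$ and $b$, we have $a=1+c$ and $b=1-c$, where $c$ is a
non-unit or $c\in\{\pm1,\pm2\}$.
\item[(iii)] Suppose that $n\ne15$, that $t\in\{1,3\}$, and that
$\cos t\vt\cos b\vt<0$ for all primitive $\vt$. Then $t=3$, and $(n,b)$ is $(9,0)$
or $(45,\pm12)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\vt_0=2\pi m/n=\pi-\pi/n$, and let $\vt_1$ be the primitive angle with
$2\vt_1\equiv\vt_0$. The function $2\cos\vt\cos3\vt=\cos2\vt+\cos4\vt$ equals
$2\cos(\pi/n)\cos(3\pi/n)>0$ at $\vt_0$. It equals $\cos(2\pi/n)-\cos(\pi/n)<0$ at
$\vt_1$.

(ii) Take $0\le a,b\le m$ and put $d=|a-b|$. We claim that $d\le5$, which is clear
if $n<12$. Otherwise let $2^j$ be the largest power of $2$ below $n/12$. For
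$i\le j$, the hypothesis at $\vt=2\pi2^i/n$ says that $\|2^ia\|$ and $\|2^ib\|$
lie on the same side of $n/4$. Now $\|2t\|$ equals $2\|t\|$ or $n-2\|t\|$,
according to the side on which $\|t\|$ lies. So the distance between the two
numbers doubles at each step, and $2^jd<n/4$. Since $2^j>n/24$, the claim follows.

By hypothesis, $\cos(a+b)\vt+\cos(a-b)\vt$ always has the sign of
$\cos2\vt+\cos4\vt$. Suppose that $d$ is odd. Let $p$ be the even integer with
$0<p<n$ and $p\equiv\pm(a+b)$. At $\vt_0$ we get $\cos(p\pi/n)>\cos(d\pi/n)$, so
$p\in\{2,4\}$. Thus in all cases one of $a\pm b$ is $\pm2$ or $\pm4$. If one of
them is $\pm4$, call the other $k$. At $\vt_1$ we get $\cos k\vt_1<-\cos(2\pi/n)$.
This forces $k\vt_1\equiv\pm\vt_0$, that is, $k=\pm2$. After changing signs we
therefore have $a=1+c$ and $b=1-c$ for some $c$.

It follows that $\cos2\vt+\cos2c\vt$ has the sign of
$\cos2\vt+\cos4\vt=(2\cos2\vt-1)(\cos2\vt+1)$. Suppose that $c$ is a unit, and let
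$c'=\|c^{-1}\|$. Writing $2c\vt=2\pi s/n$, we obtain
\[
\|c's\|+\|s\|<n/2\iff\|c's\|<n/6\qquad\text{for all units }s .
\]
Taking $s=1$ shows that $c'=m$ or $c'<n/6$. In the first case $c=\pm2$. In the
second, choose $s=2^j$ with $n/6<2^jc'<n/3$. Then $2^j(c'+1)>n/2$, so
$(c'+1)/c'>3/2$. Hence $c'=1$ and $c=\pm1$.

(iii) The number $w=-4\cos t\vt\cos b\vt=-2\cos(t+b)\vt-2\cos(t-b)\vt$ is a
totally positive algebraic integer. The mean of its conjugates is therefore at
least $1$. If $k$ has additive order $d$, the mean of $-2\cos k\vt$ is
$-2\mu(d)/\varphi(d)$. This equals $1$ for $d=3$ and $1/2$ for $d=5$, and it is at
most $1/3$ for all other odd $d$. So either $t+b$ and $t-b$ both have order $5$,
or one of them has order $3$. In the latter case $w=1-2\cos k\vt$, where $k$ is
the other one, and positivity forces $k$ to have order $3$ or $5$.

In all cases the orders of $t\pm b$ lie in $\{3,5\}$, so $n\mid15t$. This leaves
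$t=3$ and $n\in\{9,45\}$. For $n=9$ we need $3\pm b\in\{3,6\}$, so $b=0$. For
$n=45$ both orders occur, since $2t=6$ has order $15$. Up to the sign of $b$, we
then have $3+b\in\{15,30\}$ and $9\mid 3-b$, so $b=12$.
\end{proof}

\subsection{Complete anisotropy}
Let $A\in\CC_r$ be a connected \'etale algebra containing $A_r$. We apply
Proposition~\ref{prop:key} to
\[
\eta=\rho+2e_1+2e_2=(m+2,\,m+1,\,m-2,\,m-3,\dots,0).
\]
Note that $2\eta_1\equiv3$ and $2\eta_2\equiv1\pmod n$, and that
$V(\eta+ne_1+ne_2)=\one$.

\begin{lem}\label{lem:flip}
Let $I\subset\{1,\dots,r\}$, and let $I'$ be its symmetric difference with
$\{1,2\}$. If $a(\eta+n\sum_{i\in I}e_i)\neq0$, then
\[
\sgn\prod_{i\in I'}\cos(2\eta_i\vt)=(-1)^{\sum_{i\in I'}\|\eta_i\|}
\qquad\text{for all primitive }\vt .
\]
\end{lem}

\begin{proof}
Let $x\equiv\eta\pmod{n\BZ^r}$, and put $\gamma_i=\cos(\pi\ell x_i/n)$. Then
$\Pi_\ell(x)$ is a positive multiple of $\prod_{i<j}(\gamma_j-\gamma_i)$. We have
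$|\gamma_i|=\cos(\pi\|\ell\eta_i\|/n)$, and the numbers $\|\ell\eta_i\|$ are a
permutation of $0,\dots,m$. Adding $ne_i$ to $x$ negates $\gamma_i$. This changes
the sign of exactly those factors $\pm(\gamma_j-\gamma_i)$ with
$|\gamma_j|<|\gamma_i|$, and there are $m-\|\ell\eta_i\|$ of them. Therefore
\[
\e_\ell(x+ne_i)=(-1)^{\|\ell\eta_i\|+\|\eta_i\|}\,\e_\ell(x).
\]
The parity rule now gives
$\sum_{i\in I'}\|\ell\eta_i\|\equiv\sum_{i\in I'}\|\eta_i\|\pmod2$ for all $\ell$
coprime to $2n$. Finally, $(-1)^{\|2t\|}=\sgn\cos(2\pi t/n)$ for every integer
$t$. So $(-1)^{\|\ell\eta_i\|}=\sgn\cos(2\eta_i\vt)$, where $\vt=2\pi s/n$ and
$4s\equiv\ell\pmod n$.
\end{proof}

\begin{lem}\label{lem:small}
The object $X=V(\eta)$ has trivial twist. If $A\neq A_r$, then $Bv_\eta=0$.
\end{lem}

\begin{proof}
Write highest weights as partitions, so that $X$ is the self-dual object $(2,2)$.
Let $c(\mu)$ be the sum of the contents of the boxes of $\mu$. Then
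$(\mu|\mu+2\rho)=2c(\mu)+n|\mu|$. So $\mu$ has trivial twist if and only if
$2c(\mu)+n|\mu|\equiv0\pmod{4n}$, and this holds for $X$.

Every summand of $X\ot X$ occurs in the classical tensor square. By the
Newell-Littlewood rule, the summands are among the following partitions and their
transposes:
\[
\begin{array}{c|cc|ccc|cccc|ccc}
\mu&\emptyset&2&4&31&22&42&411&33&321&44&431&422\\ \hline
c(\mu)&0&1&6&2&0&5&3&3&0&8&4&2
\end{array}
\]
Transposition negates $c(\mu)$. For $r=4$, a partition with four rows gives two
objects with equal twists. As $n\geq7$ is odd, a trivial twist requires $c(\mu)=0$
and then $4\mid|\mu|$. So the only summands with trivial twist are $\one$ and $X$.
By Lemma~\ref{lem:flip} with $I=\emptyset$ and Lemma~\ref{lem:cos}(i), $X$ does not
occur in $A$. Thus $\Hom_A(F(X),F(X))=\Hom(X\ot X,A)$ is one-dimensional, and
$F(X)$ is simple.

If $Bv_\eta\ne0$, then $F(X)$ is local, so $X$ centralizes $A$. The image of $X$
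in $(\CC_r)^0_{A_r}$ is a nontrivial object of the simple category $\DD_r$, so it
generates $\DD_r$. Hence $A$, viewed as an algebra in $(\CC_r)^0_{A_r}$, lies in
the centralizer of $\DD_r$. This centralizer is $\Vs$ or $\Sem$, and so $A=A_r$.
\end{proof}

\begin{thm}\label{thm:aniso}
Let $r\ge4$. Then $\DD_r$ is completely anisotropic if and only if $r\ne8$. For
$r\neq8$, the category $\DD_r$ has property $S$ and its Witt class has order $2$.
The class $[\DD_8]$ is trivial.
\end{thm}

\begin{proof}
The half-spin representation of $\so(16)$ gives a conformal embedding
$\so(16)_{16}\subset\so(128)_1$ \cite{BB,SW}. By \cite[Section~6.2]{DMNO}, a
conformal embedding identifies Witt classes. The category $\so(128)_1$ is the
center of $\Vs_{\BZ/2\BZ}$. Hence $[\DD_8]=[\Vs]$, and $\DD_8$ is not completely
anisotropic.

Now let $r\neq8$, so that $n\neq15$. Suppose that $\DD_r$ contains a nontrivial
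connected \'etale algebra. It corresponds to an algebra $A\supsetneq A_r$ in
$\CC_r$. By Lemma~\ref{lem:small}, Proposition~\ref{prop:key} applies to $\eta$.
Since $J\ot A\cong A$, the two roots $e_i\pm e_j$ give the same multiplicity
$a_{ij}=a(\eta+ne_i\pm ne_j)$. Therefore
\begin{equation}\label{eq:sum}
\sum_{i<j,\ \eta_i+\eta_j\text{ odd}}
a_{ij}\bigl(g_\psi(\eta_i+\eta_j)+g_\psi(\eta_i-\eta_j)\bigr)=0
\end{equation}
for all primitive $\psi$. We examine the terms with $a_{ij}\ne0$.

If $(i,j)=(1,2)$, then $a_{12}=1$ and the term is $g_\psi(2)+g_\psi(1)$.

Let $3\le i<j$. Then $\|\eta_1\|+\|\eta_2\|+\|\eta_i\|+\|\eta_j\|
=2m-1+\eta_i+\eta_j$ is even. By Lemma~\ref{lem:flip}, we may apply
Lemma~\ref{lem:cos}(ii) to $2\eta_i$ and $2\eta_j$. Up to signs and order,
$\eta_i+\eta_j$ and $\eta_i-\eta_j$ are then $1$ and $c$ modulo $n$. The value
$c=\pm2$ would mean $\{i,j\}=\{1,2\}$. So the bracket in \eqref{eq:sum} is
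$g_\psi(1)$ if $c$ is a non-unit, and it is $0$ if $c=\pm1$.

Let $i\le2<j$, and write $\{i,i'\}=\{1,2\}$. Since
$\|\eta_{i'}\|\equiv\eta_i\pmod2$, Lemma~\ref{lem:flip} shows that
$\cos(2\eta_{i'}\vt)\cos(2\eta_j\vt)$ is always negative. By
Lemma~\ref{lem:cos}(iii) we have $i=2$, and there are two possibilities. If $n=9$
and $\eta_j=0$, the bracket vanishes. If $n=45$ and $\eta_j=6$, then $\eta_2=23$
and the bracket is $g_\psi(29)+g_\psi(17)$.

Consequently there are $\epsilon,\epsilon'\in\BF_2$, independent of $\psi$ and
with $\epsilon'=0$ unless $n=45$, such that
\begin{equation}\label{eq:final}
g_\psi(2)=\epsilon\,g_\psi(1)+\epsilon'\bigl(g_\psi(17)+g_\psi(29)\bigr)
\qquad\text{for all primitive }\psi .
\end{equation}
Suppose that $\epsilon'=0$. If $\epsilon=1$, this contradicts
Lemma~\ref{lem:prim}. If $\epsilon=0$, we apply \eqref{eq:final} also to the
primitive function $j\mapsto\psi(j/2)$. This gives $g_\psi(1)=g_\psi(2)=0$ for all
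$\psi$, which again contradicts Lemma~\ref{lem:prim}.

It remains to treat $n=45$. The indicator function $\psi$ of $\{2,14,29,32\}$ is
primitive. The value $g_\psi(k)$ counts, modulo $2$, the elements $j$ of this set
for which the least nonnegative residue of $j/k$ is $2$ or $3$ modulo $4$. For
$k=1,2,17,29$ these residues are
\[
\{2,14,29,32\},\qquad\{1,7,37,16\},\qquad\{16,22,7,31\},\qquad\{28,16,1,43\}.
\]
So the values of $g_\psi(k)$ are $0,1,1,1$, and \eqref{eq:final} fails.

Thus $\DD_r$ is completely anisotropic. In particular $[\DD_r]\ne[\Vs]$, and the
remaining assertions follow from \eqref{eq:Dr}.
\end{proof}

\section{The Witt subgroup generated by
\texorpdfstring{$\DD_r$}{Dr}}\label{sec:witt}

Let $\DD$ be a simple unpointed non-degenerate braided fusion category. Say that a
non-degenerate category $\CC$ \emph{avoids} $\DD$ if no category $\CC_A^0$ has a
subcategory braided equivalent to $\DD$. The next lemma is a variant of the
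arguments in \cite[Section~5.4]{DMNO} and \cite{DNO}.

\begin{lem}\label{lem:avoid}
If $\EE_1$ and $\EE_2$ avoid $\DD$, then so does $\EE_1\bt\EE_2$.
\end{lem}

\begin{proof}
Suppose that $\DD\subset\LL=(\EE_1\bt\EE_2)^0_A$. By \cite[Theorem~3.6]{DNO}, after
replacing each $\EE_i$ by a category of local modules we may assume that
$A=\bigoplus_{X}X^*\bt\phi(X)$. Here $X$ runs over the simple objects of a fusion
subcategory $\RR_1\subset\EE_1$, and $\phi:\RR_1^{\rev}\to\RR_2\subset\EE_2$ is a
braided equivalence.

The centralizer $\RR_i'\subset\EE_i$ centralizes $A$, and $A$ has no nontrivial
summand in $\EE_i$. So the free module functor embeds $\RR_i'$ as a braided
subcategory $\LL_i\subset\LL$. The categories $\LL_1$ and $\LL_2$ centralize each
other, and
\[
\FPdim(\LL_1)\FPdim(\LL_2)=\frac{\FPdim(\EE_1)\FPdim(\EE_2)}{\FPdim(\RR_1)^2}
=\FPdim(\LL).
\]
Hence $\LL_2=\LL_1'$.

Write $\LL=\DD\bt\DD'$. If $\LL_1\subset\DD'$, then $\DD\subset\LL_2$. Otherwise
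$\LL_1$ contains a simple object $Y\bt Y'$ with $Y\neq\one$, and therefore it
contains $Y\ot Y^*$. Since $\DD$ is unpointed and simple, $Y\ot Y^*$ generates
$\DD$, so $\DD\subset\LL_1$. In both cases $\DD$ embeds in some $\EE_i$, which is
a contradiction.
\end{proof}

\begin{thm}\label{thm:indep}
The classes $[\DD_r]$ with $r\ge4$ and $r\ne8$ are linearly independent over
$\BF_2$ modulo the subgroup of $\WW$ generated by the weakly integral categories.
\end{thm}

\begin{proof}
A nontrivial relation would give $[\DD_r]=[\CC]$ for some $r\geq4$ with $r\neq8$,
where $\CC$ is a Deligne product of weakly integral categories and of categories
$\DD_s$ with $s\geq4$ and $s\ne8,r$. Each weakly integral factor avoids $\DD_r$ by
Lemma~\ref{lem:T}. Each $\DD_s$ is simple and completely anisotropic, and it is
inequivalent to $\DD_r$ by Lemma~\ref{lem:T}. So it also avoids $\DD_r$. By
Lemma~\ref{lem:avoid}, $\CC$ avoids $\DD_r$. But $\DD_r$ is the completely
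anisotropic representative of $[\CC]$, so $\DD_r\cong\CC_A^0$ for some $A$. This
is a contradiction.
\end{proof}

We can now include the ranks $2$ and $3$, for which $\CC_2=(\fsl_2)_4\bt(\fsl_2)_4$
and $\CC_3=(\fsl_4)_6$.

\begin{cor}\label{cor:relations}
Let $k_r$, $r\ge2$, be integers, almost all zero. Then
$\prod_r[\CC_r]^{k_r}=[\Vs]$ if and only if
\[
k_r\text{ is even for every }r\neq8,\qquad\text{and}\qquad
\sum_{r\text{ odd}}k_r\equiv0\pmod8 .
\]
\end{cor}

\begin{proof}
The pointed Witt group is the direct sum of its $p$-parts $\WW_\pt(p)$, and
$[\Sem]\in\WW_\pt(2)$ has order $8$ \cite[Section~5.3]{DMNO}. The conformal
embedding $(\fsl_2)_4\subset(\fsl_3)_1$ shows that $[\CC_2]=[(\fsl_3)_1]^2$. This
is the element of order $2$ in $\WW_\pt(3)\cong\BZ/4\BZ$. The conformal embedding
$(\fsl_4)_6\subset(\fsl_{10})_1$ shows that $[\CC_3]=[\Sem]\,\omega$, where
$\omega\in\WW_\pt(5)$ has order $2$. By \eqref{eq:Dr} and Theorem~\ref{thm:aniso},
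\[
\prod_r[\CC_r]^{k_r}=[\Sem]^{\sum_{r\text{ odd}}k_r}\,[\CC_2]^{k_2}\,\omega^{k_3}
\prod_{r\ge4,\ r\ne8}[\DD_r]^{k_r}.
\]
The claim now follows from Theorem~\ref{thm:indep}.
\end{proof}

\section{Relation with the Witt subgroup generated by
\texorpdfstring{$\so(2b+1)_{2b+1}$}{so(2b+1)}}\label{sec:B}

We now use the data of Section~\ref{sec:data} with $N=2b+1$. Thus $\kappa=4b$ and
$\rho=(b-\frac12,\dots,\frac12)$. The object $J=V(\rho+Ne_1)$ is invertible with
twist $-1$. Since $\rho+Ne_1$ is the reflection of $\rho-\kappa e_1$ in the root
$e_1$, the vector $v=v_\rho+v_{\rho+\kappa e_1}$ equals $\one-J$ in $K(\BB_b)$.

\begin{lem}\label{lem:B}
Let $b\geq2$ and $U=ST^{2b}S^{-1}$. For every
$\sigma\in\operatorname{Gal}(\bar\BQ/\BQ)$, the vector $v$ is an eigenvector of
$G_\sigma UE_\sigma U^{-1}$.
\end{lem}

\begin{proof}
We compute in $\BC[M]$ and ignore nonzero overall scalars. Put
$\tilde\delta_x=\delta_x+\delta_{x+\kappa e_1}$, which depends only on $x$ modulo
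$\kappa\BZ^b$. Identify the span of the vectors $\tilde\delta_{\rho+2bu}$,
$u\in\{0,1\}^b$, with $(\BC^2)^{\ot b}$. Let $\mathsf X_j$ be translation by
$2be_j$, and let $\mathsf Z_j$ be multiplication by $(-1)^{u_j}$.

The vector $\sS^{-1}\tilde\delta_x$ is supported on the points $y\in\BZ^b$. On
these points $\sT^{2b}$ is multiplication by
\[
\prod_j i^{\,y_j^2}=\prod_j\Bigl(\frac{1+i}2+\frac{1-i}2(-1)^{y_j}\Bigr).
\]
So $U$ acts on our span as $\prod_j(\frac{1+i}2+\frac{1-i}2\mathsf X_j)$. It
follows that $U\mathsf Z_jU^{-1}=-i\,\mathsf X_j\mathsf Z_j$.

Next we compute $E_\sigma$. Let $\ell$ correspond to $\sigma$, and let
$\chi=(-1)^{(\ell-1)/2}$. For $x\equiv\rho\pmod{2b\BZ^b}$, put
$\gamma_j=\cos(\pi\ell x_j/2b)$. Then $\Pi_\ell(x)$ is a positive multiple of
\[
\prod_j\sin\frac{\pi\ell x_j}{4b}\ \cdot\ \prod_{j<k}(\gamma_k-\gamma_j).
\]
Add $2be_j$ to $x$. The sign of the first product is multiplied by
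$\chi\sgn\sin(\pi\ell x_j/2b)$. For the second product, let $t_j$ be the distance
from $\ell x_j$ to $2b\BZ$. These distances are a permutation of
$\frac12,\dots,b-\frac12$. As in Lemma~\ref{lem:flip}, the sign of the second
product is multiplied by
\[
(-1)^{b-\frac12-t_j}=(-1)^{b-1}\sin(\pi t_j)
=(-1)^{b-1}\chi\sin(\pi x_j)\sgn\sin\frac{\pi\ell x_j}{b}.
\]
Altogether, the sign of $\Pi_\ell$ is multiplied by
$(-1)^{b-1}\sin(\pi x_j)\sgn\gamma_j$. Comparing with $\ell=1$, we get
\[
\e_\ell(x+2be_j)=\e_\ell(x)\,
\sgn\Bigl(\cos\frac{\pi\ell x_j}{2b}\cos\frac{\pi x_j}{2b}\Bigr)
=(-1)^{w_j}\e_\ell(x),
\]
where $w_j\in\{0,1\}$ is defined by $(-1)^{w_j}=\sgn\cos(\pi\ell\rho_j/2b)$. Thus
$E_\sigma$ acts on our span as $\prod_j\mathsf Z_j^{w_j}$.

Therefore $G_\sigma UE_\sigma U^{-1}\tilde\delta_\rho$ is a multiple of
$\tilde\delta_y$, where $y=\ell(\rho+2bw)$. By the choice of $w$, we have
$\cos(\pi y_j/2b)>0$ for all $j$. So $y$ is congruent modulo $\kappa\BZ^b$ to a
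signed permutation of $\rho$. Antisymmetrizing over $W$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:B}
For all $b\ge1$ and $r\ge4$, the category $\BB_b$ avoids $\DD_r$.
\end{prop}

\begin{proof}
Suppose that $(\BB_b)^0_A\cong\DD_r\bt\EE$. The twists of this category are twists
of objects of $\BB_b$, so they are $32b$-th roots of unity. By Lemma~\ref{lem:T},
$2r-1$ divides $b$, and $T^{2b}$ is the identity on $K(\DD_r)$. Hence
$U=ST^{2b}S^{-1}$ acts on $K(\DD_r)\ot K(\EE)$ through the second factor only.

The vector $BJ$ is either zero or an invertible object of twist $-1$. In the
second case that object lies in $\EE$, because $\DD_r$ is unpointed. So
$Bv=\one\ot v'$ for some nonzero $v'\in K(\EE)$. The map $B$ intertwines $U$,
$E_\sigma$ and $G_\sigma$. By Lemma~\ref{lem:B}, $\one\ot v'$ is therefore an
eigenvector of the invertible operator $G_\sigma UE_\sigma U^{-1}$.

On the other hand, this operator maps $\one\ot K(\EE)$ to
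$\hat\sigma(\one)\ot K(\EE)$. So $\hat\sigma(\one)=\one$ in $\DD_r$ for every
$\sigma$. It follows that $\dim(\DD_r)=S_{\one,\one}^{-2}$ is rational, hence an
integer. This contradicts Lemma~\ref{lem:T}.
\end{proof}

\begin{thm}\label{thm:B}
Let $\WW_0\subset\WW$ be generated by the classes of all weakly integral
categories and of all $\so(2b+1)_{2b+1}$, $b\ge1$. The classes $[\DD_r]$ with
$r\ge4$ and $r\ne8$ are linearly independent over $\BF_2$ modulo $\WW_0$. In
particular, the subgroup they generate meets $\WW_0$ trivially.
\end{thm}

\begin{proof}
For these $r$, the categories $\DD_r$ and $\DD_r^{\rev}$ are Witt equivalent and
completely anisotropic, so they are braided equivalent. By
Proposition~\ref{prop:B}, both $\BB_b$ and $\BB_b^{\rev}$ avoid $\DD_r$. The proof
of Theorem~\ref{thm:indep} now applies with these categories allowed among the
factors of $\CC$.
\end{proof}

\end{document}
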